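\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\g}{{\mathrm g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A Short Proof of Generalized Strichartz Estimates]
{A Short Proof of Generalized Strichartz Estimates for Perturbed Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L05, 35B45. Secondary 35L20}

\begin{abstract}
We give a short proof of Yu's abstract Strichartz estimate for wave
equations outside possibly trapping obstacles, where local energy decay
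may lose derivatives. The main step is to move the local energy estimate
from the energy space to an arbitrary Sobolev space. We do this with one
algebraic identity between functions of the Laplacian that preserve
compact supports (see Section 2). The proof also covers the endpoint
$\gamma=(n-1)/2$ and losses of any size.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Our goal is a short proof of the main theorem of Yu \cite{Yu}, which
turns local energy decay with a loss of derivatives into long time
Strichartz estimates in an exterior domain. That theorem extends the
lossless result of Hidano, Metcalfe, Smith, Sogge and Zhou \cite{HMSSZ},
whose method goes back to Smith and Sogge \cite{SS}, Burq \cite{Burq} and
Metcalfe \cite{M}; see \cite{DY} for a recent version with potentials. We
keep their splitting of the solution into a part near the obstacle and a
part away from it, and change the argument of \cite{HMSSZ}, \cite{Yu} in
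three places.

The first change is the main one. Local energy decay is assumed in
$H^1\times L^2$, but it is needed at a fractional Sobolev index. The
proofs in \cite{Burq}, \cite{HMSSZ}, \cite{Yu} carry the decay estimate,
or the corresponding resolvent estimate, through integer indices by
elliptic regularity, and reach the other indices by duality and
interpolation. We obtain any real index directly, by applying the
hypothesis to two auxiliary solutions (Lemma \ref{shift}). Second, we
need no intermediate Strichartz estimate on the domain for compactly
supported data and forcing terms, and no partition of unity in time. As in
\cite{Burq} we split the full solution, and we then restart its inner
part at well chosen times. Finally, we keep low and high frequencies
apart in the free local energy estimate. This costs nothing, and it
removes the smallness assumption on the losses.

Let $n\ge2$, and let $\Omega$ be $\Rn$ or the complement of a smoothly
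bounded compact subset of $\{|x|<R\}$. Let $\g$ be a smooth Riemannian
metric on $\overline\Omega$ which is Euclidean for $|x|\ge R$. Trapped
rays are allowed. The problem under study is
\begin{equation}\label{wave}
\begin{cases}
(\partial_t^2-\Delta_\g)u=F &\text{on } \R_+\times\Omega,\\
Bu=0 &\text{on } \R_+\times\partial\Omega,\\
u[0]=(f,g),
\end{cases}
\end{equation}
where $u[t]=(u(t,\cdot),\partial_tu(t,\cdot))$ and $Bu=0$ is the
Dirichlet or the Neumann condition. We write $|D|=\sqrt{-\Delta}$ on
$\Rn$, and $P=\sqrt{-\Delta_\g}$ on $\Omega$ with the boundary condition
$B$. With $\jb\lambda=(1+|\lambda|^2)^{1/2}$, let $H^s_B$, $s\in\R$, be
the Sobolev space with norm $\|\jb P^sh\|_{L^2(\Omega)}$, and put
$\HH^s=H^s_B\times H^{s-1}_B$. A \emph{free wave} is a solution of
$(\partial_t^2-\Delta)u=0$ on $\R\times\Rn$.

Fix $S\in(0,\infty]$ and $\ep\ge0$. The decay assumption reads as follows.

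\medskip
\noindent\textbf{Hypothesis B.} For each $R_0>0$, the solutions of
\eqref{wave} for which $f$, $g$ and $F$ vanish when $|x|>R_0$ satisfy
\begin{multline}\label{hypo}
\int_0^S\Bigl(\|u(t)\|_{H^1(|x|<R_0)}^2
+\|\partial_tu(t)\|_{L^2(|x|<R_0)}^2\Bigr)\,dt\\
\lesssim \|(f,g)\|_{\HH^{1+\ep}}^2+\int_0^S\|F(t)\|_{H_B^\ep}^2\,dt .
\end{multline}

\begin{rem}
In \cite{Yu} the norms on the right of \eqref{hypo} are homogeneous. Their
indices are nonnegative, so that version implies ours. For nontrapping
Dirichlet problems with $n\ge3$ the hypothesis holds with $\ep=0$
(\cite{Burq}). As explained in \cite{Yu}, Ikawa's decay estimate
\cite{Ikawa} gives it for every $\ep>0$ outside certain finite unions of
convex bodies in $\R^3$.
\end{rem}

The data will be measured in a norm with separate indices for low and
high frequencies. Call a real function $\chi\in C_0^\infty(\Rn)$ a
\emph{cutoff} if it is constant near $\{|x|\le R\}$. Fix a cutoff $\beta$
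which equals $1$ near this ball and is supported in $\{|x|<2R\}$.

\begin{defn}[\cite{Yu}]
For $|\gamma|<n/2$ and $\kappa\ge0$, set
\begin{align*}
\|h\|_{\tilde H^\gamma_\kappa(\Rn)}
&=\bigl\||D|^\gamma\jb D^\kappa h\bigr\|_{L^2(\Rn)},\\
\|h\|_{\tilde H^\gamma_\kappa(\Omega)}
&=\|\beta h\|_{H_B^{\gamma+\kappa}}
+\|(1-\beta)h\|_{\tilde H^\gamma_\kappa(\Rn)} .
\end{align*}
For $\kappa=0$ these are the homogeneous spaces $\dot H^\gamma$.
\end{defn}

\begin{rem}\label{spaces}
In \cite{HMSSZ} and \cite{Yu} the norm of $\beta h$ is computed on a
compact manifold containing $\Omega\cap\{|x|<2R\}$. This gives an
equivalent norm, as does a change of $\beta$. We use two standard facts
which underlie these definitions (see \cite[Section 1]{HMSSZ}). For every
$s\in\R$:
\begin{itemize}
\item[(a)] multiplication by a cutoff is bounded on $H^s_B$;
\item[(b)] the norms of $H^s_B$ and $H^s(\Rn)$ are equivalent on
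distributions supported in a fixed compact subset of $\{|x|>R\}$.
\end{itemize}
These facts come from elliptic regularity and interpolation. They do not
involve the wave equation, and the earlier proofs use them as well.

If $h$ vanishes for $|x|>2R$, then
\begin{equation}\label{compact}
\|h\|_{\tilde H^\gamma_\kappa(\Rn)}\lesssim\|h\|_{H^{\gamma+\kappa}(\Rn)},
\qquad\text{respectively}\qquad
\|h\|_{\tilde H^\gamma_\kappa(\Omega)}\lesssim\|h\|_{H_B^{\gamma+\kappa}} .
\end{equation}
Indeed, $|\hat h(\xi)|\lesssim\|h\|_{H^{\gamma+\kappa}(\Rn)}$ on the unit
ball, where $|\xi|^{2\gamma}$ is integrable. This gives the first
inequality, and the second follows by (a) and (b).

Data in $\tilde H^\gamma_\kappa(\Omega)\times\tilde H^{\gamma-1}_\kappa(\Omega)$
lie locally in $\HH^{\gamma+\kappa}$. By finite propagation speed,
\eqref{wave} with $F=0$ then has a unique solution such that $\chi u[t]$
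is continuous in $\HH^{\gamma+\kappa}$ for every cutoff $\chi$.
\end{rem}

Let $X(\Rn)$ and $X(\Omega)$ be normed function spaces as in
\cite{Yu}. All that we use about them is Minkowski's integral inequality
and the assumption
\begin{equation}\label{X}
\|(1-\beta)h\|_{X(\Omega)}\approx\|(1-\beta)h\|_{X(\Rn)} .
\end{equation}

\begin{defn}[\cite{Yu}]
Let $\eta\ge0$ and $A(S)\gtrsim1$. The quadruple $(X,\gamma,\eta,p)$ is
\emph{almost admissible} if the following two estimates hold.

\noindent i) Every free wave $u$ satisfies
\begin{equation}\label{mink}
\|u\|_{L^p_tX([0,S]\times\Rn)}\lesssim
A(S)\,\|u[0]\|_{\dot H^\gamma(\Rn)\times\dot H^{\gamma-1}(\Rn)} .
\end{equation}
ii) Every solution of \eqref{wave} with $F=0$ satisfies
\begin{equation}\label{local}
\|u\|_{L^p_tX([0,1]\times\Omega)}\lesssim
\|f\|_{\tilde H^\gamma_\eta(\Omega)}+\|g\|_{\tilde H^{\gamma-1}_\eta(\Omega)} .
\end{equation}
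\end{defn}

Here is the estimate to be proved.

\begin{thm}\label{main}
Let $n\ge2$ and $\ep,\eta\ge0$. Suppose that Hypothesis B holds and that
$(X,\gamma,\eta,p)$ is almost admissible, where
\begin{equation}\label{range}
p>2,\qquad -\frac{n-3}2\le\gamma\le\frac{n-1}2 .
\end{equation}
Then every solution of \eqref{wave} with $F=0$ satisfies
\begin{equation}\label{se}
\|u\|_{L^p_tX([0,S]\times\Omega)}\lesssim A(S)\Bigl(
\|f\|_{\tilde H^\gamma_{\ep+\eta}(\Omega)}
+\|g\|_{\tilde H^{\gamma-1}_{\ep+\eta}(\Omega)}\Bigr).
\end{equation}
The implicit constant is independent of $S$ if those in the hypotheses are.
\end{thm}

\begin{rem}
The main theorem of \cite{Yu} is the case where $n\ge3$,
$\gamma<(n-1)/2$, and the losses are so small that
$\gamma+\ep+\eta\le(n-1)/2$. For large $\ep$ and the closed range of
$\gamma$, a remark there states the estimate with $2\ep+\eta$ in place of
$\ep+\eta$. The case $\ep=\eta=0$, $S=\infty$ is the abstract Strichartz
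estimate of \cite{HMSSZ}.
\end{rem}

A forcing term can be added in the usual way.

\begin{cor}
Under the assumptions of Theorem \ref{main}, the solutions of \eqref{wave}
satisfy
\[
\|u\|_{L^p_tX([0,S]\times\Omega)}\lesssim A(S)\Bigl(
\|f\|_{\tilde H^\gamma_{\ep+\eta}}+\|g\|_{\tilde H^{\gamma-1}_{\ep+\eta}}
+\int_0^S\|F(t)\|_{\tilde H^{\gamma-1}_{\ep+\eta}}\,dt\Bigr).
\]
\end{cor}

\begin{proof}
Apply \eqref{se} to each homogeneous solution in Duhamel's formula, and
use Minkowski's inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with two known estimates in Minkowski space, and include their
proofs so that nothing has to be quoted beyond Remark \ref{spaces}. The
first estimate and its proof are those of Smith and Sogge
\cite[Lemma 2.2]{SS}, with the index $\kappa$ carried along.

\begin{lem}\label{free}
If $\chi\in C_0^\infty(\Rn)$, $|\gamma|\le(n-1)/2$ and $\kappa\ge0$, then
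\[
\bigl\|\chi e^{\pm it|D|}h\bigr\|_{L^2(\R;H^{\gamma+\kappa}(\Rn))}
\lesssim\|h\|_{\tilde H^\gamma_\kappa(\Rn)} .
\]
\end{lem}

\begin{proof}
The space-time Fourier transform of $\chi e^{\pm it|D|}h$ at
$(\pm\tau,\xi)$ vanishes for $\tau<0$, and for $\tau>0$ it is a constant
times $\int_{|\zeta|=\tau}\hat\chi(\xi-\zeta)\hat h(\zeta)\,d\sigma(\zeta)$.
Since $\hat\chi$ decreases rapidly,
$\int_{|\zeta|=\tau}|\hat\chi(\xi-\zeta)|\,d\sigma(\zeta)\lesssim\min(1,\tau)^{n-1}$.
By Plancherel's theorem and the Schwarz inequality, the square of the
left side is at most a constant times
\begin{multline*}
\iint\jb\xi^{2(\gamma+\kappa)}|\hat\chi(\xi-\zeta)|
\min(1,|\zeta|)^{n-1}|\hat h(\zeta)|^2\,d\xi\,d\zeta\\
\lesssim\int\jb\zeta^{2(\gamma+\kappa)}\min(1,|\zeta|)^{n-1}
|\hat h(\zeta)|^2\,d\zeta .
\end{multline*}
Finally, $\jb\zeta^{2\gamma}\min(1,|\zeta|)^{n-1}\lesssim|\zeta|^{2\gamma}$
because $2\gamma\le n-1$.
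\end{proof}

The second estimate handles the outer part of the solution. For
$S=\infty$ it is \cite[Proposition 2.1]{HMSSZ}, which is implicit in
\cite{Burq}. The bisection in the proof is the idea behind the
Christ--Kiselev lemma \cite{CK}.

\begin{prop}\label{far}
Assume \eqref{mink} and \eqref{range}. If $(\partial_t^2-\Delta)w=G$ on
$[0,S]\times\Rn$, $w[0]=0$, and $G$ vanishes for $|x|>2R$, then
\[
\|w\|_{L^p_tX([0,S]\times\Rn)}\lesssim A(S)\,\|G\|_{L^2([0,S];H^{\gamma-1}(\Rn))} .
\]
\end{prop}

\begin{proof}
Fix a finite $T\le S$ and let $W(t)=\sin(t|D|)/|D|$. For an interval
$I\subset[0,T]$, put $N(I)=\|G\|_{L^2(I;H^{\gamma-1})}$ and
\[
z_I(t)=\int_IW(t-t')G(t')\,dt',\qquad
w_I(t)=\mathbf 1_I(t)\int_{I\cap[0,t]}W(t-t')G(t')\,dt' .
\]
Since $|1-\gamma|\le(n-1)/2$, Lemma \ref{free} shows that
$\chi e^{\pm it|D|}$ maps $\dot H^{1-\gamma}$ to $L^2_tH^{1-\gamma}$.
Taking adjoints, with $\chi=1$ near $\{|x|\le2R\}$, we get
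$\|\int_Ie^{\mp it|D|}G(t)\,dt\|_{\dot H^{\gamma-1}}\lesssim N(I)$. Thus
$z_I$ is a free wave whose data have norm $O(N(I))$ in
$\dot H^\gamma\times\dot H^{\gamma-1}$. By \eqref{mink}, with $L^p_tX$
norms taken over $[0,T]$,
\begin{equation}\label{z}
\|z_I\|_{L^p_tX}\le CA(S)N(I).
\end{equation}

Let $K$ be the least constant such that $\|w_I\|_{L^p_tX}\le KN(I)$ for
all $I\subset[0,T]$. It is finite, since Minkowski's inequality,
\eqref{mink} and \eqref{compact} give
\[
\|w_I\|_{L^p_tX}\lesssim A(S)\int_I\|G(t)\|_{H^{\gamma-1}}\,dt
\le A(S)T^{1/2}N(I).
\]
Cut $I$ into a left interval $I_-$ and a right interval $I_+$ with
$N(I_\pm)=2^{-1/2}N(I)$. Then
\[
w_I=w_{I_-}+w_{I_+}+\mathbf 1_{I_+}z_{I_-},
\]
and the first two terms live on disjoint time intervals. Hence \eqref{z}
yields $K\le2^{1/p-1/2}K+CA(S)$. As $p>2$, it follows that
$K\lesssim A(S)$ uniformly in $T$. Take $I=[0,T]$ and let $T\to S$.
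\end{proof}

We come to the main lemma, which says that Hypothesis B holds at every
Sobolev index. One would like to apply \eqref{hypo} to $\jb P^{s-1}u$, but
$\jb P^{s-1}$ destroys compact supports. We therefore replace it and its
inverse by functions of $P$ with compactly supported Fourier transform.
The use of finite propagation speed to localize such operators is taken
from Cheeger, Gromov and Taylor \cite{CGT}. The two replacements are
inverse to each other only up to a smoothing error, and identity
\eqref{identity} below takes care of this error.

\begin{lem}\label{shift}
Assume Hypothesis B. Let $s\in\R$, $\rho>R$, and let $\chi$ be a cutoff
supported in $\{|x|\le\rho\}$. If $u$ solves \eqref{wave} and $f,g,F$
vanish for $|x|>\rho$, then
\begin{equation}\label{decay}
\|\chi u[t]\|_{L^2([0,S];\HH^s)}\lesssim
\|(f,g)\|_{\HH^{s+\ep}}+\|F\|_{L^2([0,S];H_B^{s+\ep-1})} .
\end{equation}
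\end{lem}

\begin{proof}
For $\nu\in\R$, the Fourier transform of $\jb\lambda^\nu$ on $\R$ agrees
with a Schwartz function outside any neighborhood of $0$, because
$\partial_\lambda^k(\lambda^j\jb\lambda^\nu)$ is integrable for all large
$k$. Multiply this transform by a real even function in
$C_0^\infty((-1,1))$ which equals $1$ near $0$, and invert. The result is
a real even function $m_\nu$ such that $m_\nu-\jb\lambda^\nu$ is Schwartz
and $\operatorname{supp}\widehat{m_\nu}\subset[-1,1]$. In particular,
$r=1-m_{1-s}m_{s-1}$ is Schwartz. The identity $1=(1+r)(1-r)+r^2$ now reads
\begin{equation}\label{identity}
1=b_1a_1+b_2a_2,\qquad a_1=m_{s-1},\quad b_1=(1+r)m_{1-s},\quad a_2=b_2=r .
\end{equation}
These four functions are real and even, their Fourier transforms are
supported in $[-3,3]$, and
\begin{equation}\label{orders}
|a_j(\lambda)|\lesssim\jb\lambda^{s-1},\qquad
|b_j(\lambda)|\lesssim\jb\lambda^{1-s}.
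\end{equation}

Let $m$ be any of the four. Then
$m(P)=\frac1{2\pi}\int\hat m(t)\cos(tP)\,dt$, where the integral is a
distributional pairing in $t$. If $\varphi\in C_0^\infty(\{|x|>\rho+3\})$,
then for $t$ in a neighborhood of $[-3,3]$ the function $\cos(tP)\varphi$
is a Euclidean wave supported in $\{|x|>\rho\}$. Testing against such
$\varphi$ shows that $m(P)h$ vanishes for $|x|>\rho+3$ whenever $h$
vanishes for $|x|>\rho$. Choose a cutoff $\chi_1$ which equals $1$ near
$\{|x|\le\rho+3\}$ and is supported in $\{|x|<\rho+4\}$. Then
$(1-\chi_1)m(P)\chi=0$, and taking adjoints gives
$\chi m(P)=\chi m(P)\chi_1$.

Put $u_j=a_j(P)u$. By \eqref{identity},
\[
\chi u=\chi b_1(P)\chi_1u_1+\chi b_2(P)\chi_1u_2 ,
\]
so \eqref{orders}, the spectral theorem and (a) give, at each time,
\begin{equation}\label{pointwise}
\|\chi u[t]\|_{\HH^s}\lesssim\|\chi_1u_1[t]\|_{\HH^1}+\|\chi_1u_2[t]\|_{\HH^1} .
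\end{equation}
Functions of $P$ commute with the wave flow, so $u_j$ solves \eqref{wave}
with data $a_j(P)(f,g)$ and forcing term $a_j(P)F$. These vanish for
$|x|>\rho+3$. By \eqref{orders}, their norms in $\HH^{1+\ep}$ and
$L^2([0,S];H_B^\ep)$ are controlled by the right side of \eqref{decay}.
The norm of $\HH^1$ is equivalent to the usual $H^1\times L^2$ norm, so
\eqref{decay} follows from \eqref{pointwise} and Hypothesis B for $u_1$
and $u_2$, with $R_0=\rho+4$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $s=\gamma+\eta$, fix a cutoff $\chi$ equal to $1$ near
$\{|x|\le2R\}$, and set
\[
M=\|f\|_{\tilde H^\gamma_{\ep+\eta}(\Omega)}
+\|g\|_{\tilde H^{\gamma-1}_{\ep+\eta}(\Omega)},
\qquad E(t)=\|\chi u[t]\|_{\HH^s}.
\]
The operator $[\Delta,\beta]=2\nabla\beta\cdot\nabla+\Delta\beta$ has
coefficients supported in $\{R<|x|<2R\}$. By (a) and (b), for every
$\nu\in\R$,
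\begin{equation}\label{comm}
\|[\Delta,\beta]h\|_{H^{\nu-1}}\lesssim\|\chi h\|_{H^\nu},
\end{equation}
where the norm on either side may be that of $\Rn$ or that of $(\Omega,B)$.

\smallskip
\noindent\emph{i) Local energy.} Let $u_0$ be the free wave with data
$(1-\beta)(f,g)$. We have $u_0=\sum_\pm e^{\pm it|D|}h_\pm$ with
$\|h_\pm\|_{\tilde H^\gamma_{\ep+\eta}(\Rn)}\le M$. Apply Lemma
\ref{free} to $h_\pm$, and with $\gamma-1$ in place of $\gamma$ to
$|D|h_\pm$. This gives
\begin{equation}\label{u0}
\|\chi u_0\|_{L^2_tH^{s+\ep}(\Rn)}
+\|\chi\partial_tu_0\|_{L^2_tH^{s+\ep-1}(\Rn)}\lesssim M .
\end{equation}
The difference $v=u-(1-\beta)u_0$ solves \eqref{wave} with data
$(2-\beta)\beta(f,g)$ and forcing term $-[\Delta,\beta]u_0$. Both vanish
for $|x|>2R$. Their norms in $\HH^{s+\ep}$ and $L^2_tH_B^{s+\ep-1}$ are
$O(M)$, by (a), \eqref{comm} and \eqref{u0}. Using Lemma \ref{shift} for
$v$, and \eqref{u0} with (b) for $(1-\beta)u_0$, we obtain
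\begin{equation}\label{E}
\|E\|_{L^2([0,S])}\lesssim M .
\end{equation}

\smallskip
\noindent\emph{ii) The outer part.} Let $G=[\Delta,\beta]u$, so that
$\|G(t)\|_{H^{s-1}}\lesssim E(t)$ by \eqref{comm}. On $\Rn$ we have
$(1-\beta)u=u_0+w$, where $(\partial_t^2-\Delta)w=G$ and $w[0]=0$.
Estimate $u_0$ by \eqref{mink}, and $w$ by Proposition \ref{far} and
\eqref{E}, noting that $s\ge\gamma$. In view of \eqref{X},
\begin{equation}\label{outer}
\|(1-\beta)u\|_{L^p_tX([0,S]\times\Omega)}\lesssim A(S)M .
\end{equation}

\smallskip
\noindent\emph{iii) The inner part.} The function $\beta u$ vanishes for
$|x|>2R$ and solves \eqref{wave} with data $\beta(f,g)$ and forcing term
$-G$. Let $I\subset[0,S]$ be an interval of length at most $1$, with left
endpoint $t_I$. Duhamel's formula starting at $t_I$, together with
\eqref{local} and \eqref{compact}, gives
\begin{align*}
\|\beta u\|_{L^p_tX(I\times\Omega)}
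&\lesssim\|\beta u[t_I]\|_{\HH^s}+\int_I\|G(t)\|_{H_B^{s-1}}\,dt\\
&\lesssim\|\beta u[t_I]\|_{\HH^s}+\|E\|_{L^2(I)} .
\end{align*}
Here $\|\beta u[t]\|_{\HH^s}\lesssim E(t)$ by (a), and
$\|\beta u[0]\|_{\HH^s}\lesssim M$. Redefine $E$ to be zero for $t>S$.
Since
\[
\int_0^1\sum_{j\ge0}E(\tau+j)^2\,d\tau=\|E\|_{L^2([0,S])}^2\lesssim M^2,
\]
there is a $\tau\in(0,1)$ with $\sum_jE(\tau+j)^2\lesssim M^2$. Cut
$[0,S]$ into intervals $I$ at the points $\tau+j$. As
$\ell^2\subset\ell^p$,
\begin{align*}
\|\beta u\|_{L^p_tX([0,S]\times\Omega)}^2
&\le\sum_I\|\beta u\|_{L^p_tX(I\times\Omega)}^2\\
&\lesssim M^2+\sum_{j\ge0}E(\tau+j)^2+\|E\|_{L^2([0,S])}^2\lesssim M^2 .
\end{align*}
Because $A(S)\gtrsim1$, this bound and \eqref{outer} give \eqref{se}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Burq} N. Burq, \emph{Global Strichartz estimates for nontrapping
geometries: about an article by H. Smith and C. Sogge}, Comm. Partial
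Differential Equations \textbf{28} (2003), 1675--1683.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite
propagation speed, kernel estimates for functions of the Laplace operator,
and the geometry of complete Riemannian manifolds}, J. Differential Geom.
\textbf{17} (1982), 15--53.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated
to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{DY} T. Duyckaerts and J. Yang, \emph{Dispersive estimates for wave
and Schr\"odinger equations with a potential in non-trapping exterior
domains}, arXiv:2401.12608.

\bibitem{HMSSZ} K. Hidano, J. Metcalfe, H. F. Smith, C. D. Sogge and
Y. Zhou, \emph{On abstract Strichartz estimates and the Strauss conjecture
for nontrapping obstacles}, Trans. Amer. Math. Soc. \textbf{362} (2010),
2789--2809.

\bibitem{Ikawa} M. Ikawa, \emph{Decay of solutions of the wave equation in
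the exterior of several convex bodies}, Ann. Inst. Fourier (Grenoble)
\textbf{38} (1988), 113--146.

\bibitem{M} J. Metcalfe, \emph{Global Strichartz estimates for solutions to
the wave equation exterior to a convex obstacle}, Trans. Amer. Math. Soc.
\textbf{356} (2004), 4839--4855.

\bibitem{SS} H. F. Smith and C. D. Sogge, \emph{Global Strichartz estimates
for nontrapping perturbations of the Laplacian}, Comm. Partial Differential
Equations \textbf{25} (2000), 2171--2183.

\bibitem{Yu} X. Yu, \emph{Generalized Strichartz estimates on perturbed wave
equation and applications on Strauss conjecture}, Differential Integral
Equations \textbf{24} (2011), 443--468; arXiv:0905.0038.

\end{thebibliography}

\end{document}
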